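# CLEM: Closed-Form, Shot-Optimal Learning of Leakage Error Models for Superconducting Quantum Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

Decoders for quantum error correction are trained on synthetic data from device error models. The PAEMS model gives every qubit its own Pauli, leakage and seepage rates. It is fitted by simulation and evolutionary search, with no accuracy guarantee. This paper solves the model exactly and shows that a linear program matches or improves on the best possible PAEMS correlation fit on any dataset. It then presents CLEM, a closed-form estimator that obtains each qubit's leakage and seepage rates from four parities of ordinary detection events. For repetition and surface codes on $n$ qubits, with comparable error rates and bounded mean leakage lifetime, CLEM learns the joint distribution of all detectors and logical flips to total variation distance $\varepsilon$ from $O(n/\varepsilon^2)$ shots. This count is independent of the number of rounds and of the overall noise level, and it is optimal. The running time is linear in the size of the data. The learned model also predicts the failure probability of every decoder to small relative error. All results are analytical.

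## Introduction

Superconducting processors now run surface-code memories below threshold [1]. Their most accurate decoders rely on detailed noise information, and neural decoders are pretrained on far more shots than hardware supplies [2]. The model that generates these shots should reproduce the joint statistics of the syndrome history and the logical outcome. Leakage makes this difficult, because it is invisible to binary readout and persists over many rounds.

He et al. [3] addressed this with PAEMS, a circuit-level model with qubit-specific leakage and seepage. On IBM processors they reported reductions of 19.5×, 9.3× and 5.2× in timelike, spacelike and spacetime correlation mismatch. However, their fit is a stochastic search over a simulated objective. For multi-round circuits it uses pair correlations and detection fractions. Total variation distance (TVD) is evaluated only for single rounds, with leakage switched off.

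Rigorous learning from syndromes has concentrated on Pauli noise. Fault probabilities follow from detector correlations in closed form [4–6]. Wagner et al. [7] showed that syndromes can determine the logical channel. Zheng et al. [8] and Xiao et al. [9] extended learnability to circuits, with sample guarantees. Likelihood and tensor-network fits are also available [10,11].

For leakage, rates can be measured with dedicated benchmarking sequences [12,13], and individual events can be inferred from syndromes [14,15]. The closest recent work, by Seksaria and Prabhakar [16], fits device-wide leakage parameters to syndrome data within a broader physical model. It relies on simulated corrections and local search. We know of no earlier proof that per-qubit leakage rates, or the resulting multi-round distribution, can be learned efficiently from binary syndromes.

This work supplies such a proof, at the optimal shot count. The main idea is to choose a detector parity that is sensitive to one qubit only at its two ends, and to the surrounding qubits throughout. Its mean is exactly a sum of two exponentials in its duration. Four durations therefore determine the leakage and seepage rates of that qubit.

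## Results

### Exact Statistics and Globally Optimal Correlation Fitting

Consider a stabilizer memory circuit with $n$ qubits and $T$ rounds. The *record* $x$ of a shot is the binary vector of its detection events and logical flips. It is the sum modulo 2 of independent contributions of two kinds.

- **Pauli faults.** Each vector $e$ in a known list is added with probability $q_e<1/2$. Faults with equal vectors are merged.
- **Leakage.** Qubit $j$ carries a flag $X_{j,\tau}$, initially 0, which is updated at circuit locations $\tau=1,\dots,M_j$ called *ticks*. It moves from 0 to 1 with probability $\ell_j$ and back with probability $s_j>0$, where $\ell_j+s_j<1$. Whenever $X_{j,\tau}=1$, a uniformly random element of a known subspace $V_{j,\tau}$, the *leak space*, is added.

PAEMS has this form. Its depolarizing channels, and its decoherence channels for $T_2\le 2T_1$, are products of independent Pauli faults. As described in [3], a leaked qubit randomizes its measurements and the outputs of its two-qubit gates. This amounts to a random outcome flip or a uniformly random two-qubit Pauli, and we call it the *depolarizing rule* (compare [17]). The form above also allows correlated Pauli crosstalk.

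For a set $a$ of record bits, put $\chi_a=(-1)^{a\cdot x}$ and $\varphi(a)=\mathbb E\chi_a$. We say that $a$ *hits* qubit $j$ at tick $\tau$ if $a\not\perp V_{j,\tau}$. Define

$$
\rho_j=\ell_j/s_j,\qquad \lambda_j=1-\ell_j-s_j,\qquad g_j(k)=\frac{1+\rho_j\lambda_j^k}{1+\rho_j}.
$$

**Theorem 1.** *Let $\tau_{j,1}<\tau_{j,2}<\cdots$ be the ticks at which $a$ hits $j$, and put $\tau_{j,0}=0$. Then*

$$
\varphi(a)=\prod_{e:\,a\cdot e=1}(1-2q_e)\ \prod_j\prod_{r\ge1} g_j(\tau_{j,r}-\tau_{j,r-1}). \tag{1}
$$

*Moreover, there are weights $w_H\ge0$ such that, for all $a$,*

$$
-\ln\varphi(a)=\sum_{H:\ a\not\perp H}w_H. \tag{2}
$$

*Here $H$ ranges over the spaces $\{0,e\}$ and the interval spaces $V_{j,i}+\dots+V_{j,k}$. Representation (2) also holds for time-dependent rates. Conversely, any nonnegative weights define a valid model, in which each $H$ independently adds a uniformly random element with probability $1-e^{-w_H}$.*

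We call these *interval models*. The detection fractions $f_i$ and pair correlations $p_{ik}$ [4] are given by

$$
1-2f_i=\varphi(\{i\}),\qquad (1-2p_{ik})^2=\frac{\varphi(\{i\})\varphi(\{k\})}{\varphi(\{i,k\})}.
$$

Assign a positive tolerance to each measured value. Define the *mismatch* of a model as the largest ratio of an absolute residual to its tolerance.

**Corollary.** *For any dataset and any tolerances, bisection over polynomial-size linear programs finds an interval model of minimum mismatch, to any prescribed precision. This minimum is at most the mismatch of every choice of PAEMS parameters.*

Indeed, by (2), confining $f_i$ or $p_{ik}$ to an interval is a linear constraint on the weights, and every PAEMS model is an interval model. The corollary assumes nothing about the device.

### Shot-Optimal Learning of the Multi-Round Record

To control the whole distribution, we make three assumptions involving a constant $D$. Detectors are labelled by a round and by one of at most $n$ checks. A qubit *touches* the checks that appear in its leak spaces.

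1. **Locality and periodicity.** Each fault and leak space belongs to a round and involves only detectors within $D$ rounds of it. Each fault and each qubit touches at most $D$ checks. Each check is touched by at most $D$ qubits and at most $D$ faults per round. Each qubit has at most $D$ ticks per round. In the *bulk*, outside the first and last $D$ rounds, the model repeats from round to round, qubit $j$ has $m_j\ge1$ ticks per round, and every check is touched by a fault.
2. **Distance.** Distinct faults have distinct, nonzero detector parts. This holds when the circuit distance is at least 3.
3. **Resolvability.** The qubits can be isolated in stages by the probes defined in Methods. This condition depends only on the leak spaces.

**Proposition 1.** *Under the depolarizing rule, these assumptions hold with a universal $D$ for the standard circuits, with ancilla reset, of repetition codes of distance $d\ge4$ and rotated surface codes of odd distance $d\ge5$. More generally, a circuit obeying assumption 1 is resolvable whenever different qubits touch different nonempty sets of checks in the bulk.*

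The rates are unknown and may differ between qubits, within known ranges

$$
p/\kappa\le q_e,\ \ell_j\le p,\qquad 1/\kappa\le s_j\le 1/2,\qquad 0<p\le 1/2-1/\kappa. \tag{3}
$$

The noise need not be weak or below threshold. Throughout, $C$ denotes positive constants that depend only on $D$ and $\kappa$, as do the constants in $O(\cdot)$.

**Theorem 2.** *Let $T\ge C$, and let $P$ be the distribution of the record. From the detection events of $N$ independent shots, CLEM computes a model $\hat P$ of the same form in $O(NnT)$ arithmetic operations.*

*(a) Accuracy.*

$$\mathbb E\,\mathrm{TVD}(\hat P,P)\le C\sqrt{n/N}.$$

*(b) Optimality. If $n\ge C$ and $nTp\ge1$, every estimator has expected TVD at least $C^{-1}\min\{1,\sqrt{n/N}\}$ for some rates obeying (3). This holds even if it also sees the logical flips.*

*(c) Rare events. With probability at least $0.99$, simultaneously for all events $E$ with $P(E)>0$,*

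$$
\left|\sqrt{-\ln \hat P(E)}-\sqrt{-\ln P(E)}\right|\le C\sqrt{\frac{n}{pN}}. \tag{4}
$$

*(d) Vanishing rates. If the lower bound $p/\kappa$ in (3) is replaced by zero, then $\mathbb E\,\mathrm{TVD}(\hat P,P)\le Cn\sqrt{pT/N}$.*

*(e) Model error. Suppose the shots come from an arbitrary distribution $P^*$ within a known TVD $\eta$ of a model obeying (3). A polynomial-time variant achieves, with probability $1-\delta$,*

$$
\mathrm{TVD}(\hat P,P^*)\le C\left(\sqrt\eta+\sqrt{\frac{n+\ln(1/\delta)}{N}}\right).
$$

Part (c) applies directly to decoder training. The failure of a decoder is an event, and (4) covers decoders chosen after seeing $\hat P$. A failure probability $f\le1/2$ is therefore predicted within a factor $e^{\pm\varepsilon}$, for $\varepsilon\le1$, from

$$
N=O\!\left(\frac{n\ln(1/f)}{p\,\varepsilon^2}\right)
$$

shots. Counting failures directly takes of order $1/(f\varepsilon^2)$ shots. Now let $f$ be the optimal failure probability under $P$. Applying (4) twice shows that, at the same shot count, a decoder optimal for $\hat P$ fails under $P$ with probability at most $e^{\varepsilon}f$.

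### The Limit of Finite-Range Pauli Models

In a local circuit-level Pauli model, detectors far apart in time are independent. No choice of fault probabilities lets such a model imitate leakage.

**Proposition 2.** *Let $P$ obey assumptions 1–3 and (3). Let $Q$ be any distribution under which sets of detectors more than $L$ rounds apart are independent. Then*

$$\mathrm{TVD}(P,Q)\ge1-\frac{C_L}{p^2T},$$

*where $C_L$ depends only on $D$, $\kappa$ and $L$.*

Thus the error of every such model tends to its maximum as the experiment lengthens, while the bound in Theorem 2(a) stays fixed.

## Methods

### Exact Solution of the Model

*Proof of Theorem 1.* For a uniformly random element $v$ of a subspace $V$, the mean of $(-1)^{a\cdot v}$ is 1 if $a\perp V$ and 0 otherwise. Qubit $j$ therefore contributes the probability that its flag is 0 at every hit. The $k$-step probability of going from 0 to 0 satisfies $g(k+1)=s+\lambda g(k)$ with $g(0)=1$, so it equals $g_j(k)$. The Markov property gives (1).

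For (2), a Pauli fault has weight $-\ln(1-2q_e)$. The leakage weights adapt Kendall's factorization of infinitely divisible renewal sequences [18]. Fix a qubit with $M$ ticks, allow its rates to depend on the tick, and put

$$
G(i,k)=\Pr(X_k=0\mid X_i=0),\qquad J(i,k)=\ln\frac{G(i,k)}{G(i-1,k)}\quad(1\le i\le k\le M).
$$

Set $J(i,M+1)=0$. Conditioning on the first step and on the last step gives

$$
G(i-1,k)=G(i,k)-\ell_i\lambda_{i+1}\cdots\lambda_k,\qquad G(i,k+1)=s_{k+1}+\lambda_{k+1}G(i,k).
$$

The first identity shows that $J\ge0$. The second shows that $J(i,k)$ is nonincreasing in $k$, since $(s+\lambda y)/(s+\lambda y')\le y/y'$ for $y\ge y'>0$. Hence

$$w_{[i,k]}=J(i,k)-J(i,k+1)\ge0.$$

Group the intervals by the first hit $\tau_r$ that they contain. Both sums telescope:

$$
\sum_{\tau_{r-1}<i\le\tau_r}\ \sum_{k=\tau_r}^{M}w_{[i,k]}=-\ln G(\tau_{r-1},\tau_r).
$$

Summing over $r$ proves (2). For the converse, the stated mechanism multiplies $\varphi(a)$ by $e^{-w_H}$ if $a\not\perp H$, and by 1 otherwise. ∎

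Three consequences of (1) are used below. They hold for sets of $O(1)$ detectors and do not need the lower bound $p/\kappa$.

First, (1) has $O(1)$ nontrivial factors, each at least $\max\{1/\kappa,\,1-Cp\}$. Therefore

$$
1/C\le\varphi(a)\le1,\qquad \operatorname{Var}\chi_a\le Cp. \tag{5}
$$

Second, suppose $a'$ begins $u>4D$ rounds after $a$ ends. For a qubit $j$ hit by both, let $\tau_j$ be its last hit by $a$ and $\tau'_j$ its first hit by $a'$. All other factors cancel in the ratio

$$
\frac{\varphi(a+a')}{\varphi(a)\varphi(a')}=\prod_{j\text{ hit by both}}\frac{1+\rho_j\lambda_j^{\tau'_j-\tau_j}}{1+\rho_j\lambda_j^{\tau'_j}}. \tag{6}
$$

It follows that $0\le\operatorname{Cov}(\chi_a,\chi_{a'})\le Cp(1-1/\kappa)^u$.

Third, $k\lambda^{k-1}\le C$ for all $k$. Both $g_j(k)$ and $1+\rho_j\lambda_j^k$ thus have $\ell$-derivative $O(1)$ and $s$-derivative $O(\ell_j)$, uniformly in $k$. Replacing first $s_j$ and then $\ell_j$ by estimates in the allowed ranges changes them by at most $C\xi_j$, where

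$$
\xi_j=|\hat\ell_j-\ell_j|+\ell_j|\hat s_j-s_j|. \tag{7}
$$

### Probes That Isolate One Qubit

Work in the periodic extension of the bulk, and write $a^{(t)}$ for $a$ delayed by $t$ rounds. A *probe* consists of two possibly empty detector sets, a *cap* $c$ and a *block* $b$, together with a period $\nu$. For $u=0,1,2,3$, define

$$
a_u=c^{(-r_0)}+\sum_{k=0}^{u_0+u-1}b^{(k\nu)}+c^{((u_0+u)\nu+r_0)},\qquad b^\infty=\sum_{k\in\mathbb Z}b^{(k\nu)}.
$$

Choose the constant $r_0$ so that no fault or leak space meets both a cap and the train of blocks. Choose the constant $u_0$ so that, for several full periods in the middle, $a_u$ and $b^\infty$ have the same overlap with every fault and leak space.

A *hole* is a qubit that is hit by $a_0$ but never by $b^\infty$.

**Lemma.** *Every hole $j$ is hit both before and after the middle of the probe. Let $h_j$ be the gap, in ticks, between its two consecutive hits that span the middle of $a_0$. For placements $t$ well inside the bulk,*

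$$
\varphi\big(a_u^{(t)}\big)=A_t\,\gamma^u\prod_{j\text{ a hole}}\left(1+\rho_j\lambda_j^{h_j+m_j\nu u}\right), \tag{8}
$$

*where $A_t>0$ is independent of $u$, and $\gamma>0$ is independent of $t$ and $u$.*

*Proof.* The two caps are translates, so they hit the same qubits. If $b^\infty$ never hits $j$, then $\sum_{k\ge0}b^{(k\nu)}$ and $\sum_{k<0}b^{(k\nu)}$ define the same linear functional on every $V_{j,\tau}$. Hence the start of the train hits $j$ exactly when its end does. This proves the first claim.

Increasing $u$ by one inserts a period in the middle and delays everything after it. The Pauli product in (1) gains a fixed factor. A qubit hit by $b^\infty$ gains one period of gaps between hits, which is again a fixed factor. For a hole, the central gap grows by $m_j\nu$ and all other gaps are unchanged. Only the factors for first hits depend on $t$, and these do not depend on $u$. ∎

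Averaging (8) over $t$ changes only the prefactor. The initial build-up of leakage therefore causes no bias.

A circuit is **resolvable** if each qubit $j$ has a rank in $\{1,\dots,D\}$ and a probe whose holes consist of $j$ and, possibly, qubits of lower rank. The probes must be bounded: $\nu\le D$, each cap and block has at most $D$ detectors within $D$ rounds of the origin, and each check is used by at most $D$ probes.

### Probes for Repetition and Surface Codes

*Proof of Proposition 1.* The standard circuits are local and periodic and have circuit distance $d$, so only resolvability needs proof. We enlarge $D$ where necessary. In the bulk, an outcome flip fires two consecutive detectors of one check. An $X$ or $Z$ error on a data qubit fires one detector on each check with which it anticommutes.

*Repetition code.* Let ancilla $i$ measure check $i$, namely $Z_iZ_{i+1}$. A leaked data qubit can flip itself and the adjacent outcomes. A leaked ancilla can flip its outcome and either of its data qubits.

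Take $\nu=1$, and let $b$ contain one detector from each of some checks, all in one round. Then $b^\infty$ ignores outcome flips. It hits exactly the data qubits in the support of the product of those checks, and the ancillas adjacent to these qubits. This gives the following probes.

| Rank | Target | Cap | Block | Holes |
|---|---|---|---|---|
| 1 | data $i$, $2\le i\le d-1$ | none | checks $i-1,i$ | data $i$ |
| 1 | data 1 | check 1 | check 2 | data 1 |
| 2 | ancilla $i$, $2\le i\le d-2$ | none | checks $i-1,i,i+1$ | ancilla $i$; data $i,i+1$ |
| 3 | ancilla 1 | check 1 | none | ancillas 1, 2; data 1, 2 |

The other end is the mirror image. In the first row the detectors telescope, so the probe is a parity of only four readouts: two neighbouring ancillas at two times.

*General criterion.* Call the set of checks that a qubit touches in the bulk its *footprint*. For qubit $j$, take as cap one detector of a check in its footprint. Consider the checks outside this footprint that are touched by some qubit that the cap hits. Put one detector of each into $b$. Space these detectors in time, also across periods, so that no leak space meets two of them.

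Then $b^\infty$ hits a qubit exactly when its footprint contains one of these checks. So $j$ is a hole, and every hole has its footprint inside that of $j$. If footprints are distinct, their sizes serve as ranks.

*Surface code.* We show that footprints are distinct. Place data qubits at $(i,k)\in\{1,\dots,d\}^2$, with $i$ increasing eastward and $k$ northward. Check $[i,k]$ acts on the data in $\{i,i+1\}\times\{k,k+1\}$. It has type $X$ if $i+k$ is even and type $Z$ otherwise.

*Inner* checks have $1\le i,k\le d-1$. The weight-two *outer* checks are those of type $Z$ with $i\in\{0,d\}$ and those of type $X$ with $k\in\{0,d\}$. The gate order is NW, NE, SW, SE for $X$ checks and NW, SW, NE, SE for $Z$ checks [19]. Checks that do not exist are omitted from all lists below.

A leaked ancilla can cause any Pauli error on its data qubits. Its footprint is the $3\times3$ block of checks centred on it.

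The footprint of data qubit $(i,k)$ contains the block $\{i-1,i\}\times\{k-1,k\}$. The qubit also causes ancilla errors, which spread to the data qubits visited later. Such an error is equivalent to one on the qubits already visited. It reaches a new check only when the leaked qubit is second or third in an inner check, and then it acts on the first or fourth qubit, respectively. Put $v=(1,0)$ for $i+k$ even and $v=(0,1)$ otherwise. The footprint gains $[i,k]+v$ if $[i,k]$ is inner, and $[i-1,k-1]-v$ if $[i-1,k-1]$ is inner.

The footprint of an inner ancilla meets three rows and three columns, which determine its centre. The footprint of a data qubit off the border lies within two rows or two columns. It contains a unique $2\times2$ block, which determines the qubit. Both kinds contain at least four inner checks.

The remaining qubits form triples, each consisting of an outer ancilla and its two data qubits. On the west side, with $k$ odd, their footprints are:

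| Qubit | Footprint |
|---|---|
| ancilla $[0,k]$ | $[0,k],\ [1,k-1],\ [1,k],\ [1,k+1]$ |
| data $(1,k)$ | $[0,k],\ [1,k-1],\ [1,k],\ [2,k]$ |
| data $(1,k+1)$ | $[0,k],\ [1,k],\ [1,k+1],\ [1,k+2]$ |

The south side has the same lists with coordinates exchanged and $k$ even. A half-turn gives the other two sides.

These footprints contain at most three inner checks, so they differ from the earlier ones. Within a triple, only the second contains $[2,k]$. The first and third differ because at least one of $[1,k-1]$ and $[1,k+2]$ exists. Different triples are distinguished by their outer checks: only data $(1,d-1)$ and $(d,2)$ touch a second outer check, and their two pairs are disjoint. ∎

### The Estimator and Its Stability

**Leakage rates.** Process the qubits in order of rank. For qubit $j$, average its four probe parities over the shots and over the same $\lfloor T/2\rfloor$ central placements. Divide out the factors in (8) that belong to the other holes, using their estimated rates. With exact inputs, the results are

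$$
F_u=A\gamma^u(1+\beta\Lambda^u),\qquad \beta=\rho_j\lambda_j^{h_j},\qquad \Lambda=\lambda_j^{m_j\nu}.
$$

We invert these by Prony's method. Put

$$
K_0=F_0F_2-F_1^2,\qquad K_1=F_0F_3-F_1F_2,\qquad K_2=F_1F_3-F_2^2.
$$

Expanding gives $K_0=A^2\gamma^2\beta(1-\Lambda)^2$, $K_1=\gamma(1+\Lambda)K_0$ and $K_2=\gamma^2\Lambda K_0$. The roots of $K_0z^2-K_1z+K_2$ are therefore $z_+=\gamma$ and $z_-=\gamma\Lambda$. Since $F_1-z_-F_0=A\gamma(1-\Lambda)$,

$$
\lambda_j=\Big(\frac{z_-}{z_+}\Big)^{1/(m_j\nu)},\qquad
\rho_j=\frac{K_0\,\lambda_j^{-h_j}}{(F_1-z_-F_0)^2},\qquad
s_j=\frac{1-\lambda_j}{1+\rho_j},\qquad \ell_j=\rho_js_j. \tag{9}
$$

By (3) and (5), the numbers $A$, $\gamma$, $\Lambda$ and $1-\Lambda$ lie in $[1/C,C]$. Hence $\ell_j/C\le K_0\le C\ell_j$. Fix a constant $C_0$ with $\ell_j\le C_0K_0/2$ for all allowed rates.

CLEM evaluates (9) on the measured values, and uses arbitrary rates if an expression is undefined. It caps $\hat\ell_j$ at $C_0\max\{\hat K_0,0\}$ and then clips both rates to their allowed ranges.

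Suppose each $F_u$ has error at most $\zeta$. Each $K_i$ then has error $O(\zeta)$. Take a sufficiently large constant $C_1$.

- If $\zeta<\ell_j/C_1$, the ratios $K_1/K_0$ and $K_2/K_0$ have error $O(\zeta/\ell_j)$. So do the roots, because they are separated by $1/C$. Thus $\lambda_j$, $\rho_j$, $s_j$ and $\ell_j$ all have relative error $O(\zeta/\ell_j)$. Also $\hat K_0\ge K_0/2$, so capping and clipping cannot increase the errors.
- If $\zeta\ge\ell_j/C_1$, then $\ell_j=O(\zeta)$, and the cap forces $\hat\ell_j=O(\zeta)$.

In both cases $\xi_j\le C\zeta$. By (7), $\zeta$ is at most $C$ times the sum of the errors in the four averages and the $\xi$ values of the other holes.

**Pauli rates.** By assumption 2, we may identify each fault with its set of detectors. Put $w_e=-\ln(1-2q_e)$ and $\Phi(a)=\sum_{e:\,a\cdot e=1}w_e$. Equation (1) reads $\varphi(a)=e^{-\Phi(a)}B(a)$, where the leakage factor $B(a)$ has now been estimated. In the bulk, $\Phi$ is invariant under delays, so $e^{-\Phi(a)}$ is the ratio of the time averages of $\varphi$ and $B$.

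The remaining step is the known Pauli inversion [5,6]. Let $W(S)=\sum_{e\supseteq S}w_e$. The identity $\mathbf 1[a\cdot e=1]=\sum_{\emptyset\ne S\subseteq a\cap e}(-2)^{|S|-1}$ and Möbius inversion give

$$
W(S)=(-2)^{1-|S|}\sum_{a\subseteq S}(-1)^{|S|-|a|}\Phi(a),\qquad w_e=W(e)-\sum_{e'\supsetneq e}w_{e'}.
$$

Each $w_e$ is thus a fixed linear combination of $O(1)$ nearby values of $\Phi$. For the $O(n)$ classes of bulk faults, average over $\lfloor T/2\rfloor$ central placements. For the $O(n)$ faults outside the bulk, use single placements. Clip the parity means to the range in (5), and the resulting $\hat q_e$ to its allowed range. Every operation in this step is Lipschitz with constant $C$.

**Global error.** The estimator reads the sample means of $O(n)$ per-shot statistics $Y_k$. Each averages one parity over $T_k$ placements, where $T_k$ is 1 or $\lfloor T/2\rfloor$. Define

$$
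\|y\|^2=\frac1p\sum_kT_ky_k^2,\qquad
\Delta^2=\frac1p\Big(\sum_e(\hat q_e-q_e)^2+T\sum_j\xi_j^2\Big),
$$

where $e$ runs over all faults in all rounds.

Ranks and degrees are bounded. Each estimated parameter therefore depends on $O(1)$ statistics, and each statistic affects $O(1)$ parameters. Leakage rates and bulk fault rates use only time-averaged statistics. Squaring and summing the local error bounds shows that, for any input $\hat Y$ with entries in $[-1,1]$,

$$
\Delta\le C\,\|\hat Y-\mathbb EY\|. \tag{10}
$$

By (5) and (6), $\operatorname{Var}Y_k\le Cp/T_k$. Two statistics are independent unless some fault or qubit touches checks of both. The covariance matrix $\Sigma$ of the vector $(\sqrt{T_k/p}\;Y_k)_k$ thus has $O(1)$ nonzero entries per row, each $O(1)$. For the sample mean of $N$ shots, this gives

$$
\|\Sigma\|_{\rm op}\le C,\qquad \operatorname{tr}\Sigma\le Cn,\qquad \mathbb E\Delta^2\le Cn/N. \tag{11}
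$$

Computing the statistics takes $O(NnT)$ operations, and the inversion takes $O(nT)$.

### Accuracy of the Learned Distribution

The record is generated from the fault indicators and flag histories by a random map that does not depend on the rates. It therefore suffices to compare these hidden variables. Under $P$, each flag equals 1 with probability at most $\rho_j\le\kappa\ell_j$.

*Proof of Theorem 2(a).* The relative entropy between Bernoulli laws with parameters $y$ and $\hat y$ is at most $(y-\hat y)^2/[\hat y(1-\hat y)]$. The chain rule and (3) give

$$
\mathrm{KL}(P\|\hat P)\le C\sum_e\frac{(\hat q_e-q_e)^2}{p}+CT\sum_j\left[\frac{(\hat\ell_j-\ell_j)^2}{p}+\ell_j(\hat s_j-s_j)^2\right]\le C\Delta^2.
$$

Pinsker's inequality and (11) finish the proof. ∎

*Proof of (d).* Couple the hidden variables one draw at a time until they first disagree. A union bound and the Cauchy–Schwarz inequality give

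$$
\mathrm{TVD}(P,\hat P)\le\sum_e|\hat q_e-q_e|+CT\sum_j\xi_j\le C\sqrt{nTp}\;\Delta.
$$

The derivation of (10) and (11) did not use the lower bound $p/\kappa$, so the claim follows. ∎

*Proof of (c).* We use a Rényi-divergence argument familiar from concentrated differential privacy [20]. For one Bernoulli draw, the log-likelihood ratio takes two values. Their difference is at most $r$, where $r=C|\hat q_e-q_e|/p$ for a fault and $r=C\xi_j/p$ for a flag update from either state.

Let $\psi(\alpha)$ be the logarithm of the $\alpha$-th moment of this likelihood ratio under $\hat P$. Then $\psi(0)=\psi(1)=0$. Also $\psi''\le r^2/4$, because $\psi''$ is the variance of a variable with range at most $r$. Hence $\psi(\alpha)\le\alpha(\alpha-1)r^2/8$ for $\alpha\ge1$. Conditioning successively on the draws yields

$$
\mathbb E_{\hat P}(P/\hat P)^\alpha\le e^{\alpha(\alpha-1)R^2},\qquad R^2=\sum r^2/8\le C\Delta^2/p.
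$$

Hölder's inequality gives $P(E)\le\hat P(E)^{1-1/\alpha}e^{(\alpha-1)R^2}$. Put $y=\sqrt{-\ln\hat P(E)}$. If $y\ge R>0$, the choice $\alpha=y/R$ gives $\sqrt{-\ln P(E)}\ge y-R$. Otherwise this inequality is immediate. Exchanging $P$ and $\hat P$ gives the reverse bound. Finally, (11) and Markov's inequality give $R^2\le Cn/(pN)$ with probability at least $0.99$. ∎

*Proof of (e).* We use the following result of Diakonikolas, Kane and Pensia [21, Proposition 1.6]. Suppose $N$ independent samples have covariance $\Sigma$, and a fraction $\eta'$ of them is replaced arbitrarily. If $\eta'+\ln(1/\delta)/N$ is below an absolute constant, a polynomial-time algorithm estimates the mean, with probability $1-\delta$, to Euclidean error

$$
O\!\left(\sqrt{\operatorname{tr}\Sigma/N}+\sqrt{\|\Sigma\|_{\rm op}\big(\eta'+\ln(1/\delta)/N\big)}\right).
$$

Couple each shot from $P^*$ to a shot from the nearby model. By a Chernoff bound, with probability $1-\delta/2$ the fraction that differ is at most $2\eta+C\ln(2/\delta)/N$. Apply the algorithm to the rescaled statistics with failure probability $\delta/2$. Undo the scaling, clip to $[-1,1]$, and pass the result to CLEM.

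The claim follows from (10), the bounds on $\Sigma$ in (11), the inequality $\mathrm{TVD}\le C\Delta$ from (a), and the triangle inequality. If the smallness condition fails, the claim is trivial. ∎

### Lower Bounds

*Proof of Theorem 2(b).* Every qubit touches a check, so there are at least $n/D$ checks. Greedily select $n'\ge n/C$ of them such that no fault or qubit touches two. For each selected check, choose a class of bulk faults that touches it. Give that class the probability

$$3p/4\pm\vartheta\sqrt{p/(nT)},$$

where $\vartheta\le1/4$ is fixed later. Keep all other rates fixed. Since $nTp\ge1$ and $\kappa>2$, these rates obey (3).

The Varshamov–Gilbert bound [22] supplies $2^{n'/8}$ sign vectors that differ pairwise in at least $n'/8$ places. Let $P$ and $P'$ be the models of two of them, and put $U=P'/P-1$. Norms of $U$ are taken under $P$.

First we bound $U$ from below. Let $S$ count the detection events in the central rounds on the checks where the signs differ, each signed by the direction of the change. Equations (1), (5) and (6) give

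$$\mathbb E_{P'}S-\mathbb E_PS\ge\vartheta\sqrt{nTp}/C,\qquad \operatorname{Var}_PS\le CnTp.$$

The difference of means equals $\operatorname{Cov}_P(U,S)$. Hence $\|U\|_2\ge\vartheta/C$ by Cauchy–Schwarz.

Next we bound $U$ from above. The likelihood ratio of the hidden variables is $Z=\prod_i(1+\omega_i)$, with the $\omega_i$ independent and centred. They satisfy $v_2:=\sum_i\mathbb E\omega_i^2\le C\vartheta^2$ and $|\omega_i|\le C\vartheta/\sqrt{nTp}\le C\vartheta$. With $v_3=\sum_i\mathbb E\omega_i^3$, expanding the product gives

$$
\mathbb EZ^k=1+\binom k2v_2+\binom k3v_3+O(\vartheta^4)\qquad(k\le4).
$$

The constant, $v_2$ and $v_3$ terms cancel in $\mathbb E(Z-1)^4$, which is therefore $O(\vartheta^4)$. Since $U=\mathbb E[Z-1\mid x]$, Jensen's inequality gives $\|U\|_4\le C\vartheta$. By Hölder's inequality,

$$
2\,\mathrm{TVD}(P,P')=\|U\|_1\ge\frac{\|U\|_2^3}{\|U\|_4^2}\ge\frac{\vartheta}{C}.
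$$

Also $\mathrm{KL}(P'\|P)\le\|U\|_2^2\le C\vartheta^2$. Choose $\vartheta^2=\min\{1,n/N\}/C$ with $C$ large. By Fano's inequality [22], every test on $N$ shots misidentifies some sign vector with probability at least $1/2$. An estimate within half the minimum pairwise TVD would identify it. This proves the bound. ∎

*Proof of Proposition 2.* Choose a check that some qubit touches in the bulk, and let $\chi_t$ be the sign of its detector in round $t$. Put $u=L+4D+1$ and, summing over the central rounds,

$$
S=\sum_t(\chi_t-\mathbb E_Q\chi_t)(\chi_{t+u}-\mathbb E_P\chi_{t+u}).
$$

Independence gives $\mathbb E_QS=0$. Under $P$, each term has mean $\operatorname{Cov}_P(\chi_t,\chi_{t+u})$, which is at least $p/C_L$ by (3), (5) and (6). The variance of $S$ is at most $C_LT$ under both laws. For $Q$ this follows from the finite range. For $P$ it follows by expanding each term into parities and applying (6). Chebyshev's inequality for the event $S>\tfrac12\mathbb E_PS$ completes the proof. ∎

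## Discussion

PAEMS showed that qubit-resolved leakage improves agreement with hardware. The present results replace its simulated objective by an exact formula, and its evolutionary search by a linear program or a closed-form inversion. They also extend the TVD comparison from single leakage-free rounds to a guarantee on the complete multi-round record, including the surface code and the logical outcome. Compared with the rigorous Pauli results [7–9], they cover hidden temporal memory, which finite-range models cannot reproduce.

No hardware data were analysed here, so we claim no new measured improvement factor. The corollary holds for any data, but Theorem 2 requires the device to follow the model, up to the error allowed in part (e). State-dependent leakage, leakage transport and coherent errors lie outside the model; some of these are fitted numerically in [16].

The constants have not been optimized. They grow with the leakage lifetime and the spread of rates, and the general probes used for the surface code are much longer than those for the repetition code. CLEM also recovers merged fault probabilities without dividing them among $T_1$, $T_2$ and gate infidelity, since the record depends only on the merged values. Shorter surface-code probes and an extension to leakage transport are natural next steps.

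## Data and code availability

No data or code were generated for this work.
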